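# Slow dynamics of the plaquette Ising model up to the melting transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the single-spin-flip dynamics of the three-dimensional Ising model with four-spin (plaquette) interactions, the $k=0$ member of the gonihedric family. Simulations by Lipowski, Johnston and Espriu suggested that in this family domain walls can be tensionless and growing barriers can survive up to the melting transition. We prove both properties for a periodic array of cubic droplets in the plaquette model. At every temperature below $T_c$, apart from an at most countable set, there are arrays of arbitrarily large scale $K$ whose droplets have free energy of order $K$ and inversion time $e^{\Theta(K)}$. The proof uses no low-temperature expansion. It combines correlation inequalities with reflection positivity and needs only a nonzero spontaneous magnetization that is continuous at the given temperature.

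## I. INTRODUCTION

Ordinary glasses relax slowly without any quenched disorder. Lattice models can imitate this when they generate barriers that grow with the size of their domains. The standard example is the Ising model with competing interactions of Shore, Holzer and Sethna [1]. There a cubic domain shrinks only when a step crosses one of its faces, at a cost proportional to its side. This mechanism is expected to fail at a corner-rounding transition well below the critical temperature.

Lipowski, Johnston and Espriu [2] examined gonihedric models [3], in which the energy of a domain resides in its edges. One of their tests was the time needed to invert a cubic droplet. For the parameter value $k=2$ they found indications that the slow regime reaches the melting transition. For $k=0$ they conjectured that the glassy phase consists of tensionless domain walls. The latter model has the Hamiltonian

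$$H=-\sum_p\sigma_p ,\tag{1}$$

where $p$ runs over the plaquettes of the cubic lattice, $\sigma_v=\pm1$, and $\sigma_A=\prod_{v\in A}\sigma_v$. Its glassy behaviour has been simulated extensively [4–6], and an approximately exponential inversion time close to melting was reported in [5]. On the rigorous side, Pietig and Wegner [7] proved order at low temperature by a Peierls argument. Such arguments require contours to be rare, so they cannot decide what happens just below $T_c$.

In the present paper we prove that barriers linear in the droplet size exist in model (1) throughout the ordered phase, with at most countably many temperatures excepted. To our knowledge this is the first proof of growing barriers in these models that reaches the transition.

Two classical tools are used. The first is an inequality of Lebowitz [8]. Lebowitz and Pfister [9] used it to show that the Ising surface tension is positive below $T_c$, and their argument has recently been developed for other pair interactions [10]. We adapt their differentiation in $\beta$ to obtain large-deviation bounds. The second is the chessboard estimate [11]. A barrier is a difference of two free energies of the same order, so crude bounds on each do not suffice. We choose an array of droplets for which the two tools give matching upper and lower bounds.

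Section II states the result. Section III treats fluctuations in the ordered phase. The theorem is proved in Section IV and discussed in Section V.

## II. FOUR-SPIN MODEL

### A. Ground state and thermodynamics

Boxes and rectangles are always parallel to the axes. A *ground state* of a box is a configuration $g$ with $g_p=1$ on all its plaquettes. Equivalently, $g=a(x)b(y)c(z)$, or the product of $g$ over the corners of every rectangle is 1. Multiplication by a ground state leaves $H$ unchanged.

The four sites $(x,y,z)$, $(x,Y,Z)$, $(X,y,Z)$, $(X,Y,z)$ form the sum modulo 2 of the three rectangles

$$\{x,X\}\times\{y\}\times\{z,Z\},\quad \{x,X\}\times\{y,Y\}\times\{Z\},\quad \{X\}\times\{y,Y\}\times\{z,Z\}.\tag{2}$$

Hence every ground state satisfies

$$g(x,y,z)=g(x,Y,Z)\,g(X,y,Z)\,g(X,Y,z).\tag{3}$$

Let $m(\beta)$ be the infinite-volume magnetization with plus boundary conditions, and put $\beta_c=1/T_c=\inf\{\beta:m(\beta)>0\}$. This is finite [7]. Simulations find a single, first-order melting transition at $T\approx3.6$ [5,12]. Since $m$ is nondecreasing, it is continuous outside a countable set.

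### B. Dynamics

Let $\pi$ be the Gibbs measure on the torus of side $L$. Each spin attempts a flip at rate 1, and the flip is accepted with the Metropolis probability.

Suppose $4K$ divides $L$. Put $\chi(t)=1$ if $t \bmod 4K\in\{1,\dots,2K-1\}$ and $\chi(t)=0$ otherwise. The values of $(\chi(x),\chi(y),\chi(z))$ divide the torus into $N=(L/2K)^3$ boxes with sides $2K\pm1$, called *domains*. Define

$$u(x,y,z)=\begin{cases}-1&\text{if }\chi(x)=\chi(y)=\chi(z),\\ +1&\text{otherwise.}\end{cases}$$

The domains with $u=-1$ are the *droplets*. They are cubes in a body-centred arrangement and touch only at their corners. No symmetry protects them: flipping any one droplet lowers the energy of $u$ by 24 times its side. We write $\bar\sigma_D$ for the average spin in a domain $D$.

**Theorem.** *Let $\beta>\beta_c$ be a continuity point of $m$, and let $\vartheta>0$. There are $c,C>0$ such that, for every sufficiently large $\ell$, there is an integer $K\in[\ell,C\ell]$ with the following property. On each torus of an unbounded sequence there is an event $\mathcal G$ for which:*

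*(a) On $\mathcal G$, every domain satisfies $|\bar\sigma_D-m\,u_D|\le\vartheta$. Moreover,*
$$e^{-CKN}\le\pi(\mathcal G)\le e^{-cKN}.$$

*(b) Start the dynamics from $\pi(\,\cdot\mid\mathcal G)$. For each domain $D$, with probability at least $1-e^{-cK}$, the bound $|\bar\sigma_D-m\,u_D|\le\vartheta$ holds at all times $t\le e^{cK}$.*

*(c) For the same dynamics, with probability tending to 1 as $L\to\infty$, all but at most $e^{-K}N$ droplets reach $\bar\sigma_D\ge0$ before time $e^{CK}$.*

From now on $\beta$ is as in the theorem and $m=m(\beta)$.

## III. FLUCTUATIONS IN THE ORDERED PHASE

### A. Correlation inequalities

Consider a finite system with weight $\exp\sum_AJ_A\sigma_A$, where all $J_A\ge0$, and with partition function $Z(J)$. The Griffiths inequalities [13] state that $\langle\sigma_A\rangle$ is nonnegative and increasing in the couplings, and that $\langle\sigma_A\sigma_B\rangle\ge\langle\sigma_A\rangle\langle\sigma_B\rangle$.

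If a second, primed, system has $|J'_A|\le J_A$, then $Z(J')\le Z(J)$, and Lebowitz's inequality [8] gives

$$\langle\sigma_A\rangle-\langle\sigma_A\rangle'\ \ge\ \big|\langle\sigma_B\rangle\langle\sigma_A\sigma_B\rangle'-\langle\sigma_B\rangle'\langle\sigma_A\sigma_B\rangle\big|.\tag{4}$$

We also need the dual form of the second Griffiths inequality. For any signs $s_A,s'_A$,

$$Z(sJ)\,Z(s'J)\le Z(J)\,Z(ss'J).\tag{5}$$

To see this, write each side as a sum over two configurations $\sigma$ and $\sigma\tau$. At fixed $\tau$ the right side has the nonnegative couplings $J_A(1+s_As'_A\tau_A)$. The left side has the same couplings multiplied by $s_A$.

### B. Chessboard estimates

Let $f\ge0$ depend on the spins in a closed box $B$. Repeated reflection in the faces of $B$ tiles the torus with $N_B$ boxes, each carrying a copy $f^{(t)}$. Put

$$\|f\|_L=\Big\langle\prod_tf^{(t)}\Big\rangle^{1/N_B},\qquad \|f\|=\lim_{L\to\infty}\|f\|_L .$$

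We take $L=j!$ and pass to a subsequence along which the limit exists for all boxes and all events. For strictly positive $f$ it exists because the pressure does.

Model (1) is reflection positive in planes of sites, since no plaquette crosses such a plane. Therefore [11] the chessboard estimate

$$\Big\langle\prod_tf_t^{(t)}\Big\rangle\le\prod_t\|f_t\|_L\tag{6}$$

holds. The functional $\|\cdot\|$ is monotone, homogeneous and subadditive, and $\|1\|=1$.

**Lemma 1.** *If a plane of sites cuts $B$ into boxes carrying $f'$ and $f''$, then $\|f'f''\|\le\|f'\|\,\|f''\|$, each norm being taken in its own box.*

*Proof.* Let the widths be $w'$ and $w''$, and put $w=w'+w''$. Reflect $f'$ and $f''$ in the two transverse directions to fill slabs. Let $T'$ and $T''$ be the transfer matrices of these weighted slabs, with plaquettes in the bounding planes counted by half. A reflected slab has the transposed matrix.

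The three weighted partition functions are thus the $(L/w)$-th, $(L/w')$-th and $(L/w'')$-th powers of the Schatten norms $|T'T''|_{L/w}$, $|T'|_{L/w'}$ and $|T''|_{L/w''}$. Hölder's inequality $|T'T''|_{L/w}\le|T'|_{L/w'}|T''|_{L/w''}$ gives the claim. The normalizations cancel because $w=w'+w''$. ∎

Call a family of sub-boxes *separable* if its members can be isolated by successive cuts of this kind. The norm of an intersection of events on a separable family is at most the product of their norms.

### C. Neutral observables

Let $Q=[0,h]^3$. Consider a random list $A$ of $q\le12$ sites of $Q$ with three properties:

1. Every coordinate plane contains an even number of the sites.
2. Each site has a specified coordinate that is uniform on $\{0,\dots,h\}$.
3. For every $k$, any two of the sites are within sup-distance $k$ with probability at most $(2k+1)/(h+1)$.

We call $F(\sigma)=\mathbb E\,\sigma_A$ a *neutral observable* of degree $q$.

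**Lemma 2.** *For every $\delta>0$ there is $c>0$ such that, for all large $h$ and all neutral observables,*
$$\big\|\{|F-m^q|>5\delta\}\big\|\le 2e^{-ch}.$$

*Proof.* Take a large box with plus boundary conditions, made of $\mathcal N$ copies of $Q$. Put $\Phi=h\sum_tF^{(t)}$, and let $Z(\beta',\lambda)$ be the partition function at inverse temperature $\beta'$ with the extra weight $e^{\lambda\Phi}$. This system is ferromagnetic for $\lambda\ge0$. As the pressure does not depend on boundary conditions,

$$\log\|e^{\lambda hF}\|=\lim_{\mathcal N\to\infty}\mathcal N^{-1}\log\frac{Z(\beta,\lambda)}{Z(\beta,0)} .$$

*Step 1: positive $\lambda$.* Choose $k$ so large that the central magnetization of $[-k,k]^3$ with plus boundary conditions is close to $m$. With probability $1-O(k/h)$ the sites of $A$ are more than $2k+2$ apart. In that case, freeze to $+1$ all spins outside their $k$-neighbourhoods. This can only increase $\langle\sigma_A\rangle$.

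By property 2, the terms of $\lambda\Phi$ that touch these neighbourhoods have total strength at most $8q^2(2k+1)\lambda$. Without those terms the neighbourhoods are independent. So for small $\lambda_0$ and large $h$ we have $\langle F^{(t)}\rangle\le m^q+\delta$ for $0\le\lambda\le\lambda_0$, except in a negligible fraction of boundary copies. Integration in $\lambda$ gives

$$\log\|e^{\lambda_0hF}\|\le\lambda_0h(m^q+\delta).\tag{7}$$

*Step 2: comparison of the two signs.* By continuity, choose $\beta_1<\beta$ such that $m_1=m(\beta_1)$ is positive and $m_1^q\ge m^q-\delta$. For $\beta'\in[\beta_1,\beta]$, let $\langle\cdot\rangle$ and $\langle\cdot\rangle'$ refer to $\lambda=\lambda_0$ and $\lambda=-\lambda_0$. Put

$$\Delta_p=\langle\sigma_p\rangle-\langle\sigma_p\rangle'\ge0,\qquad R(B)=\langle\sigma_B\rangle'/\langle\sigma_B\rangle .$$

Since $\langle\sigma_B\rangle\ge m_1^{|B|}$, inequality (4) gives

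$$|R(B\triangle p)-R(B)|\le m_1^{-|B|-|B\triangle p|}\,\Delta_p .\tag{8}$$

Choose $(X,Y,Z)$ uniformly in $Q$, independently of $A$. To each site of $A$ attach the three rectangles (2), permuting the axes so that the role of $y$ is played by its uniform coordinate. By property 1, these $3q$ rectangles sum to $A$ modulo 2. Each lies in a uniformly distributed plane. Hence any given plaquette occurs in them at most $3q/(h+1)$ times on average.

Build $A$ from the empty set by adding these plaquettes, one rectangle at a time and row by row. The intermediate sets have bounded size. Summing (8) and averaging gives

$$\langle\Phi\rangle-\langle\Phi\rangle'\le C\sum_p\Delta_p=C\,G'(\beta'),\qquad G(\beta')=\log\frac{Z(\beta',\lambda_0)}{Z(\beta',-\lambda_0)},$$

where $C$ depends only on $m_1$.

*Step 3: negative $\lambda$.* The function $G$ is nondecreasing, and $0\le G\le2\lambda_0h\mathcal N$. So at some $\beta'\in[\beta_1,\beta]$ we have $G'(\beta')\le2\lambda_0h\mathcal N/(\beta-\beta_1)$. At that point

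$$\langle\Phi\rangle'\ge h\mathcal N(m_1^q-C'\lambda_0),$$

with $C'$ independent of $h$ and $\lambda_0$. Convexity of $\log Z$ in $\lambda$ gives $G(\beta)\ge G(\beta')\ge2\lambda_0\langle\Phi\rangle'$. Take $\lambda_0$ so small that $2C'\lambda_0\le\delta$, and subtract this bound from (7):

$$\log\|e^{-\lambda_0hF}\|\le-\lambda_0h(m^q-4\delta).\tag{9}$$

The exponential Markov inequality, with (7) and (9), bounds each tail by $e^{-\lambda_0\delta h}$. ∎

### D. Good cubes

From now on a *cube* is a translate of $Q$ by a vector of $h\mathbb Z^3$, and a *slice* is a single layer of cubes. For $v=(x,y,z)\in Q$ put

$$D^3_v=\frac1{(h+1)^2}\sum_{x',y'=0}^h\sigma(x',y,z)\,\sigma(x,y',z)\,\sigma(x',y',z).$$

Define $D^1_v$ and $D^2_v$ likewise in the other two planes through $v$. This is the local decoding familiar from linearity testing [14].

For $\delta<m^3$, call $Q$ *$\delta$-good* if it has a ground state $g$ with $|D^i_v-m^3g_v|\le\delta$ for all $v$ and $i$. Then $g_v=\operatorname{sign}D^i_v$ for each $i$.

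The values of $g$ on a face of $Q$ are determined by the spins on that face, so good cubes with a common face agree there. In particular, $g$ is a ground state on any box made of good cubes. When no such region is specified, we evaluate $g$ only at interior sites of good cubes.

**Lemma 3.** *(i) There is $c(\delta)\in(0,1]$ such that $\|\{Q\text{ is not }\delta\text{-good}\}\|\le e^{-c(\delta)h}$ for large $h$.*

*(ii) There is a function $\omega(\delta)$, independent of $h$ and tending to 0 with $\delta$, such that on a $\delta$-good cube*
$$|\operatorname{avg}_Q(\varphi\sigma)-m\operatorname{avg}_Q(\varphi g)|\le\omega(\delta)$$
*for every ground state $\varphi$.*

*Proof.* The products $D^i_vD^j_v$ and $\prod_{v\in p}D^1_v$ are neutral observables of degrees 6 and 12, and there are $O(h^3)$ of them. If all are close enough to $m^6$ and $m^{12}$ respectively, then $Q$ is $\delta$-good with $g=\operatorname{sign}D^1$. Lemma 2 and subadditivity give (i).

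For (ii), fix a horizontal layer and regard $U=\sigma/(h+1)$ and $V=mg/(h+1)$ as matrices. Both are contractions. Goodness gives $|UU^{\mathsf T}U-VV^{\mathsf T}V|_{\rm op}\le\delta$. Thus the symmetric matrices $\begin{pmatrix}0&U\\U^{\mathsf T}&0\end{pmatrix}$ and $\begin{pmatrix}0&V\\V^{\mathsf T}&0\end{pmatrix}$ have cubes that differ by at most $\delta$.

Uniform polynomial approximation of $t^{1/3}$ on $[-1,1]$ now yields $|U-V|_{\rm op}\le\omega(\delta)$, independently of the dimension. On the layer, $\varphi$ is a sign matrix of rank one, and (ii) follows. ∎

## IV. ARRAY OF CUBIC DROPLETS

Each block of side $2K$ contains three droplet edges, of total length $6K$. We shall define a free energy $\alpha$ per unit length of edge and show that the array costs at most about $6\alpha K$ per block. We then show that every exit from its basin costs $6\alpha K$ plus a fixed multiple of $K$.

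The constants are chosen in the following order.

1. Take $\delta_0<m^3$ and $\rho\le1/100$ with $\omega(\delta_0)+2\rho\le\vartheta/2$. Put $c_0=c(\delta_0)$, $M_0=1+4\beta/c_0$ and $\gamma=c_0\rho/(5M_0)$.
2. Take $\varepsilon\le\min\{1/100,\ \vartheta/50,\ \gamma/(208\beta)\}$ with $1/\varepsilon$ an integer.
3. Put $\zeta=m\varepsilon^3/200$, $\Lambda=(12\beta+2)/\zeta$ and $\xi=\gamma/(32\Lambda)$.
4. Take $\delta_1\le\delta_0$ with $\omega(\delta_1)\le\xi/2$. Put $c_1=c(\delta_1)$ and take an integer $M_1\ge(2\beta+1)/c_1$.
5. Take a multiple $\kappa$ of $8/\varepsilon$, sufficiently large in terms of all the above.

Finally $h\to\infty$, and $o(1)$ refers to this limit. A cube is *good* if it is $\delta_0$-good, and *bad* otherwise. It is *suspect* if it is not $\delta_1$-good. Every bad cube is suspect.

### A. Free energy of an edge

Put $r_j=4(16\kappa)^j$ and $R_j=\kappa r_j$. A *cell* of scale $j$ is a copy of the flat box $[-R_jh,R_jh]^2\times[0,h]$. Its *core* is $[-r_jh,r_jh]^2\times[0,h]$.

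Let $E_j$ be the event that no cube of the cell outside the core is suspect, and that the product of $g$ over the four corners of a horizontal section of the core is $-1$. This product does not depend on the section. When $E_j$ occurs we speak of an *edge cell*.

We use one elementary rule. Suppose that the sides of a horizontal rectangle avoid some well separated cores, and that all other cubes meeting the rectangle are good. Multiplying the enclosed plaquettes shows that

$$\text{corner product of the rectangle}=\prod_{\text{enclosed cores}}\text{corner product of the core}.\tag{10}$$

Group the scales into windows $W_i=\{j:iM_1^2\le j<(i+1)M_1^2\}$, and put

$$\alpha_i=\min\Big\{2\beta,\ \min_{j\in W_i}\big(-h^{-1}\log\|E_j\|\big)\Big\}\in[0,2\beta].$$

By the pigeonhole principle, some $i\le96\beta/\gamma$ satisfies $\alpha_{i+1}\le\alpha_i+\gamma/48$. Write $\alpha=\alpha_i$ and $\alpha'=\alpha_{i+1}$. Let $j_*\in W_{i+1}$ attain the inner minimum, and set

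$$n=R_{j_*},\qquad K=nh,\qquad w=\varepsilon K,\qquad B=[-K,K]^3 .$$

The integer $n$ may depend on $h$, but it is bounded. Taking $h=\lceil\ell\rceil$ therefore gives $K\in[\ell,C\ell]$. Cells with scales in $W_i$ have width at most $K/(8\kappa)$, and their edge events satisfy $\|E_j\|\le e^{-\alpha h}$.

We call $B$ and its reflections *blocks*. The pattern $u$ is invariant under these reflections.

### B. Free energy of the array

Let $S$ be the average of $u\sigma$ over $B$, with boundary sites shared equally among adjacent blocks. Put $\mathcal M=\{S\ge m-\zeta\}$.

**Lemma 4.** $\ \|\mathcal M\|\ge\exp[-K(6\alpha+\gamma/4+o(1))]$.

*Proof.* For a sign pattern $s$ on the torus put $Y(s)=\langle\exp\lambda\sum_vs_v\sigma_v\rangle$, where $\lambda=\Lambda/(8K^2)$. Then $\|e^{\Lambda KS}\|=\lim Y(u)^{1/N}$. The right derivative of the pressure at zero field is $m$, so

$$\lim_{L\to\infty}Y(1)^{1/N}=e^{\Lambda K(m+o(1))}.\tag{11}$$

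Let $u_3=(-1)^{\chi(x)\chi(y)}$, and define $u_1,u_2$ by permuting the axes. The pattern $u$ equals $u_1u_2u_3$ times the ground state $-(-1)^{\chi(x)+\chi(y)+\chi(z)}$. Hence (5) gives

$$Y(u)/Y(1)\ge\big(Y(u_3)/Y(1)\big)^3 .\tag{12}$$

We claim that

$$\lim_{L\to\infty}\big(Y(u_3)/Y(1)\big)^{1/N}\ge\exp[-K(2\alpha'+\Lambda\xi+o(1))].\tag{13}$$

The pattern $u_3$ frustrates $2KN$ plaquettes. Substituting $u_3\sigma$ for $\sigma$ gives $Y(u_3)\ge e^{-4\beta KN}Y(1)$, which proves (13) when $\alpha'=2\beta$.

Otherwise, impose $E_{j_*}$ on all reflections of its cell. The probability of this event, raised to the power $1/N$, tends to $e^{-2\alpha'K}$. Let $I$ be the set of integers at distance at least $K/\kappa$ from $2K\mathbb Z$.

Consider rectangles with corners in $I\times I\times\mathbb Z_L$. On a vertical one, both $g$ and $u_3$ have corner product 1. On a horizontal one their corner products agree, by (10). So $gu_3$ coincides on $I\times I\times\mathbb Z_L$ with a ground state $g_0$ of the torus. By Lemma 3(ii), the torus average of $g_0u_3\sigma$ is at least $m-\omega(\delta_1)-4/\kappa-o(1)\ge m-\xi$.

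There are at most $2^{3L}$ choices of $g_0$, and $\pi$ is invariant under multiplication by each of them. This factor is negligible as $L\to\infty$. Together with (11), this proves (13).

From (11)–(13),

$$\|e^{\Lambda KS}\|\ge\exp[K(\Lambda m-6\alpha'-3\Lambda\xi-o(1))].$$

On the other hand,

$$\|e^{\Lambda KS}\|\le e^{\Lambda K(m-\zeta)}+e^{\Lambda K(m+\xi)}\|\mathcal M\|+e^{\Lambda K}\|\{S>m+\xi\}\| .$$

The first term is negligible because $\Lambda\zeta=12\beta+2$. For the last term, use $Y(u)\le Y(1)$ and (11) with an arbitrary constant $\Lambda'$ in place of $\Lambda$. This gives $\|\{S>m+\xi\}\|\le e^{-\Lambda'K(\xi-o(1))}$, so that term is negligible too. Finally, $6\alpha'+4\Lambda\xi\le6\alpha+\gamma/4$. ∎

### C. Basin of the array

A *wedge* is one of the twelve sub-boxes of $B$ in which two specified coordinates have specified signs and modulus at least $4w$. The pattern $u$ is a ground state on each wedge. A cube is *outer* if it lies in a wedge.

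Suppose that fewer than $\rho n$ outer cubes are bad. Call a slice of a wedge *clean* if all its cubes are good. In each direction most slices are clean. Take $(X,Y,Z)$ in a cube common to three perpendicular clean slices, and define $\bar g$ on the wedge by the right side of (3).

This is a ground state, and it agrees with $g$ on those three slices. It then agrees with $g$ on every clean slice, because a ground state on a slice is determined by its intersections with one slice in each of the other two directions. Thus $\bar g$ does not depend on the choices made. We call it the *background* of the wedge.

Define the basin $\mathcal A$ by two conditions:

- Fewer than $\rho n$ outer cubes are bad.
- In each wedge, $\bar g\ne u$ on at most a fraction $\varepsilon/100$ of the sites.

Let $\partial\mathcal A$ consist of the configurations in $\mathcal A$ that can leave it by one flip. A flip affects at most eight cubes, and the backgrounds can be computed from slices that avoid them. Consequently,

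$$\text{on }\partial\mathcal A\text{, at least }\rho n-8\text{ outer cubes are bad.}\tag{14}$$

Two further consequences of the definition will be used. First, each octant of $B$ lies in a wedge up to a fraction $8\varepsilon$ of its volume. Applying Lemma 3(ii) on clean slices, we find that on $\mathcal A$ every octant satisfies

$$|\operatorname{avg}(u\sigma)-m|\le\omega(\delta_0)+2\rho+17\varepsilon+o(1)<0.9\,\vartheta .\tag{15}$$

Second, $\bar gu$ has product form. On $\mathcal A$, its factor along the long direction of a wedge is therefore constant apart from at most $\varepsilon(2K+1)/100$ coordinates, which we call *exceptional*.

### D. Free-energy barriers

**Lemma 5.** *Both $\|\partial\mathcal A\|$ and $\|\mathcal M\setminus\mathcal A\|$ are at most $\exp[-K(6\alpha+3\gamma/4-o(1))]$.*

*Proof.* For each configuration we find a separable family of edge cells, bad cubes and suspect cubes. Give these objects the weights $\alpha$, $c_0$ and $c_1$ respectively. By Lemmas 1 and 3, the event that a specified family occurs has norm at most $e^{-h\times\text{total weight}}$. The number of possible families is bounded independently of $h$. It therefore suffices to find total weight at least $(6\alpha+3\gamma/4)n$.

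*Step 1: strips.* A *$z$-strip* is the part $|x|\le3w$ of a horizontal slice of $B$ lying in $|z|\ge4w$. Cyclic permutation gives $x$-strips ($|y|\le3w$, $|x|\ge4w$) and $y$-strips ($|z|\le3w$, $|y|\ge4w$). There are $(6-24\varepsilon)n$ strips, and their interiors are disjoint. We describe the argument for $z$-strips with $z>0$.

Choose a random horizontal rectangle in the strip. Its height is uniform, its $x$-coordinates are uniform in $\pm[w,2w]$, and its $y$-coordinates are uniform in $\pm P$. Call the strip *charged* if, with probability at least $1/2$, the corners lie in good cubes and the corner product of $g$ is $-1$. We take $P=[K/2,3K/4]$ on $\mathcal A$, and $P=[w,2w]$ on $\mathcal M\setminus\mathcal A$. In both cases the corner product of $u$ is $-1$.

On $\mathcal A$ every strip is charged. Indeed, the corners lie in two wedges that are long in the $x$ direction. With probability more than $1/2$, both $y$-coordinates lie in clean slices and neither $x$-coordinate is exceptional for either wedge. The corner product of $g$ then equals that of $u$.

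Now consider $\mathcal M\setminus\mathcal A$. We may assume that $B$ has at most $7M_1n$ suspect cubes, since otherwise these alone provide enough weight. Call a site *wrong* unless it is interior to a good cube and $g=u$ there. Let $f$ be the fraction of wrong sites. Lemma 3(ii) gives

$$m-\zeta\le S\le m(1-f)+\omega(\delta_1)+M_1/n^2+o(1),$$

so $f\le2\zeta/m=\varepsilon^3/100$.

In an uncharged strip, one of the four $w\times w\times h$ boxes containing the corners has more than a tenth of its sites wrong. Hence at most $\varepsilon n$ strips are uncharged.

Moreover, at least $\rho n$ outer cubes are bad. If not, the backgrounds exist. Choose the site $(x,y,z)$ in (3) uniformly in a wedge, and choose $X,Y,Z$ uniformly from its clean slices. Each of the three points on the right of (3) is wrong with probability at most $32f$. So $\bar g\ne u$ on a fraction at most $96f\le\varepsilon/100$ of the wedge, and the configuration would belong to $\mathcal A$.

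Together with (14), this shows that in both cases at most $\varepsilon n$ strips are uncharged and at least $\rho n-8$ outer cubes are bad.

*Step 2: finding an edge cell.* Suppose a charged strip has at most $M_1$ suspect cubes. They have fewer than $M_1^2$ mutual sup-distances, while the intervals $[r_jh/2,4R_jh]$ are disjoint. For some $j\in W_i$, none of these distances lies in that interval. The suspect cubes then form clusters, each contained in a core of scale $j$ whose cell meets no other cluster.

For large $\kappa$, the sides of the random rectangle avoid all these cores with probability more than $1/2$. Some rectangle therefore avoids them and has corner product $-1$. By (10) it encloses a core with corner product $-1$. The corresponding cell lies in the strip and is an edge cell.

We claim that if this cell contains an outer cube, then the same slice contains a bad cube that lies outside the cell and in no other strip.

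On $\mathcal M\setminus\mathcal A$ the cell lies in $|x|,|y|<4w$, so it contains no outer cube. On $\mathcal A$, a cell containing an outer cube lies, up to the sign of $y$, in $3.5w<y<7K/8$. Use the two wedges $\{\pm x\ge4w,\ z\ge4w\}$. Choose $y_a\in(3w,3.5w)$ and $y_b\in(7K/8,K)$ that are exceptional for neither, and choose $x_\pm$ in clean slices of these wedges.

On the rectangle $\{x_-,x_+\}\times\{y_a,y_b\}$ in our slice, $g$ has the same corner product as $u$, namely $+1$. The rectangle encloses our core, so by (10) it meets a bad cube outside that core. This cube lies outside the edge cell. It has $y\ge3w$ and $z\ge4w$, so it belongs to no other strip. This proves the claim.

*Step 3: weights.* Select all bad cubes that lie in no strip. In each strip, apply the first of the following rules that fits.

1. If the strip is uncharged or has more than $M_0$ bad cubes, select all its bad cubes.
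2. If it has more than $M_1$ suspect cubes, select $M_1$ of them.
3. Otherwise select the edge cell of Step 2 and all bad cubes of the strip outside that cell.

Let each bad cube outside the strips keep weight $c_0/4$ and give $c_0/4$ to each of the at most three strips that share a slice with it.

Consider a strip with $k$ outer bad cubes. If it is uncharged, it has weight at least $c_0k$. If it is charged, it has weight at least

$$\alpha+\frac{c_0k}{4M_0}.$$

Under rule 1 this follows from $c_0M_0/2\ge2\beta$. Under rule 2 it follows from $c_1M_1\ge2\beta+1$ and $k\le M_0$. Under rule 3 we have $k\le M_0$, and if $k\ge1$ there is an additional weight of at least $c_0/4$. It comes either from an outer bad cube outside the cell or from the claim in Step 2.

The total weight is therefore at least

$$(6-25\varepsilon)\alpha n+\frac{c_0(\rho n-8)}{4M_0}\ge(6-25\varepsilon)\alpha n+\gamma n .$$

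*Step 4: separability.* There are at most $2n$ selected cells in $y$-strips, each of width at most $K/(8\kappa)$. By averaging, for large $\kappa$ some multiple $t$ of $h$ in $[3w,4w]$ is such that the planes $x=\pm t$ cut at most $\varepsilon n$ of them. Discard those cells and cut along these planes. No other selected object is cut.

In the middle part, the planes $z=\pm3w$ separate the cells of $z$-strips from those of $y$-strips. In the two outer parts, the planes $y=\pm3w$ separate the cells of $x$-strips from those of $y$-strips. Cut each piece into slices parallel to its cells. Each slice contains at most one cell, and further cuts along grid planes isolate it and all selected cubes.

The remaining weight is at least $[(6-26\varepsilon)\alpha+\gamma]n\ge(6\alpha+3\gamma/4)n$. ∎

Since $\|\mathcal M\|\le\|\mathcal A\|+\|\mathcal M\setminus\mathcal A\|$, Lemmas 4 and 5 give, for large $h$,

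$$\|\mathcal A\|\ge e^{-(12\beta+1)K},\qquad \|\partial\mathcal A\|\le e^{-\gamma K/3}\,\|\mathcal A\| .\tag{16}$$

### E. Dynamics

We now prove the theorem. Let $\mathcal G$ be the event that the reflected copy of $\mathcal A$ occurs in every block, and let $\nu=\pi(\cdot\mid\mathcal G)$. Take $L$ large in the sequence of Section III B.

*Part (a).* Up to boundary layers, each domain consists of eight octants, so (15) gives the bound on $\bar\sigma_D$. Also $\pi(\mathcal G)=\|\mathcal A\|_L^N$, and (16) gives the lower bound on this probability.

On $\mathcal A$ every strip is charged and hence contains a bad cube. There are more than $5n$ strips, so $\|\mathcal A\|\le Ce^{-5c_0K}$. This gives the upper bound.

*Part (b).* For each block, (6) and (16) give

$$\nu(\partial\mathcal A\text{ occurs in that block})\le\|\partial\mathcal A\|_L/\|\mathcal A\|_L\le e^{-\gamma K/4}.$$

Consider the dynamics in which flips that would leave $\mathcal G$ are blocked. It is reversible with respect to $\nu$. A site belongs to at most eight blocks, so the expected number of blocked flips at that site up to time $t$ is at most $8te^{-\gamma K/4}$.

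Run the blocked and the true dynamics from the same initial state, with the same clocks and acceptance variables. A discrepancy in $D$ must originate in a blocked flip. It must then reach $D$ through a time-ordered chain of clock rings at sites that are successively within sup-distance 1.

A chain of $k=\lceil100t\rceil$ rings ending in $D$ exists with probability at most $|D|(27t)^k/k!\le|D|e^{-t}$. The two dynamics therefore differ in $D$ before time $t$ with probability at most

$$|D|e^{-t}+C(K+t)^3\,t\,e^{-\gamma K/4}.$$

At $t=e^{\gamma K/20}$ this is $O(e^{-\gamma K/20})$. The blocked dynamics stays in $\mathcal G$, which proves (b).

*Part (c).* Write the Dirichlet form as $\mathcal E=\sum_v\mathcal E_v$. Flip the spins of a droplet $D$ in lexicographic order. At each stage the flipped set is a union of three boxes. It changes the signs of $O(K)$ plaquettes, so the energy changes by $O(K)$, whatever the initial configuration. All flip rates are at least $e^{-24\beta}$.

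If a function $\phi$ is supported on $\{\bar\sigma_D<0\}$, it vanishes at the end of every such path that starts in its support. The Cauchy–Schwarz inequality along these paths gives

$$\pi(\phi^2)\le e^{C_1K}\sum_{v\in D}\mathcal E_v(\phi).$$

Now fix $k$ droplets, and kill the dynamics when any of them reaches $\bar\sigma_D\ge0$. The droplets are disjoint, so the lowest eigenvalue of the killed dynamics is at least $ke^{-C_1K}$. Its survival probability from $\nu$ is thus at most

$$\pi(\mathcal G)^{-1/2}\exp\big(-tke^{-C_1K}\big).$$

Take $k=\lceil e^{-K}N\rceil$ and $t=e^{(C_1+2)K}$, and sum over the at most $2^N$ choices of droplets. By (a), the sum tends to zero as $L\to\infty$. This completes the proof. ∎

## V. NATURE OF THE SLOW REGIME

The theorem has three consequences for the picture proposed in [2].

*(a) Tensionless domains.* The free energy per droplet is of order $K$, although its area is of order $K^2$. The excess free-energy density is therefore of order $K^{-2}$. This is the free-energy form of the relation $l\sim\delta E^{-1/2}$ proposed in [2]. The substantial part is that the cost per unit length of edge is strictly positive arbitrarily close to $T_c$.

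*(b) Barriers up to melting.* The inversion time is exponential in the side of the droplets, and until time $e^{cK}$ their magnetization profile stays cubic to any prescribed accuracy. For these arrays there is no interval of temperatures below $T_c$ in which the quadratic law associated with rounded corners is restored. An array with domain size of order $\ln t$ does not coarsen by time $t$.

*(c) The glassy temperature.* Simulations place the glassy transition near $T=3.4$, below melting. The theorem shows that long-lived tensionless domains exist at temperatures arbitrarily close to $T_c$. If the glassy transition lies below $T_c$, it cannot mark the onset of their stability, although it may govern whether they form from the liquid.

The result has limits. It concerns a prepared array, not a random quench or an isolated droplet. It provides one admissible size in each interval $[\ell,C\ell]$, and it omits any temperature at which $m$ jumps. It also does not cover the gonihedric models with $k>0$, whose antiferromagnetic couplings invalidate (4) and (5).

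## References

1. J. D. Shore and J. P. Sethna, Phys. Rev. B **43**, 3782 (1991); J. D. Shore, M. Holzer and J. P. Sethna, Phys. Rev. B **46**, 11376 (1992).
2. A. Lipowski, D. Johnston and D. Espriu, Phys. Rev. E **62**, 3404 (2000), arXiv:cond-mat/0004466.
3. G. K. Savvidy and F. J. Wegner, Nucl. Phys. B **413**, 605 (1994).
4. A. Lipowski, J. Phys. A **30**, 7365 (1997); M. R. Swift, H. Bokil, R. D. M. Travasso and A. J. Bray, Phys. Rev. B **62**, 11494 (2000).
5. A. Lipowski and D. Johnston, arXiv:cond-mat/9812098.
6. P. Dimopoulos, D. Espriu, E. Jané and A. Prats, arXiv:cond-mat/0204403; A. Lipowski, arXiv:1208.6121.
7. R. Pietig and F. J. Wegner, arXiv:hep-lat/9712002.
8. J. L. Lebowitz, J. Stat. Phys. **16**, 463 (1977).
9. J. L. Lebowitz and C.-E. Pfister, Phys. Rev. Lett. **46**, 1031 (1981).
10. F. Severo, arXiv:2312.06831; T. S. Gunaratnam, D. Krachun, C. Panagiotis, R. Panis and F. Severo, arXiv:2608.18045.
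11. J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978); M. Biskup, arXiv:math-ph/0610025.
12. D. A. Johnston, M. Mueller and W. Janke, arXiv:1612.00060.
13. D. G. Kelly and S. Sherman, J. Math. Phys. **9**, 466 (1968); J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).
14. M. Blum, M. Luby and R. Rubinfeld, J. Comput. Syst. Sci. **47**, 549 (1993).
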